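\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\theoremname}{}
\newtheorem*{namedtheorem}{\theoremname}
\newenvironment{named}[1]
  {\renewcommand{\theoremname}{#1}\begin{namedtheorem}}
  {\end{namedtheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\lk}{lk}

\title[Lorenz-like templates and the horseshoe]
{Comparing Lorenz-like Templates with the Horseshoe by Linking Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Paiva and He proved that the links carried by the Lorenz-like
template $L(0,a)$ form a proper subset of the horseshoe links when
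$a\geq3$, and that neither family contains the other when $a=0$ or
$a=2$. We give a short, self-contained proof. All the containments
follow from straightening one curl in a ribbon, and the obstructions
are counts of crossings between components.

The main step is a new counterexample to the Birman--Kofman conjecture:
the horseshoe orbits $y$, $xy$, $xyy$ and $xyyy$ do not form a Lorenz
link. It also yields counterexamples of every braid index $m\geq5$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Templates were introduced by Birman and Williams \cite{BW} to study
the knotting of periodic orbits in three-dimensional flows; see also
\cite{GHS}. A template $T\subset S^3$ is a branched surface made of
directed strips. It \emph{carries} a link if the link can be isotoped
to run forwards along the strips, with parallel strands allowed.
Following de Paiva and He \cite{dPH}, we call the set $\mathscr L(T)$
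of carried link types the \emph{link spectrum} of $T$. The notation
$T_1\preceq T_2$ means $\mathscr L(T_1)\subseteq\mathscr L(T_2)$, and
$T_1\prec T_2$ means that this inclusion is proper.

The Lorenz-like template $L(0,a)$ has an untwisted strip, labelled
$x$, and a strip with $a$ half twists, labelled $y$. The Lorenz
template is $L(0,0)$ and the horseshoe template is $L(0,1)$. Sullivan
\cite{Sullivan} showed that $L(0,a+2)\preceq L(0,a)$. Holmes and
Williams \cite{HW} found Lorenz torus knots which are not horseshoe
knots, and de Paiva and Liu \cite{dPL} found many further examples. In
the other direction, Birman and Kofman conjectured that all horseshoe
links are Lorenz links \cite{Kofman}. De Paiva and He disproved the
conjecture and obtained the following classification.

\begin{theorem}[{\cite[Theorem~1.1]{dPH}}]
\label{thm:comparison}
Let $a\geq0$ be an integer. If $a\geq3$, then $L(0,a)\prec L(0,1)$.
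If $a\in\{0,2\}$, then neither of $\mathscr L(L(0,a))$ and
$\mathscr L(L(0,1))$ contains the other. Hence the two spectra are
comparable exactly when $a\notin\{0,2\}$, and equal exactly when $a=1$.
\end{theorem}

The proof in \cite{dPH} rests on three normal forms: the $T^a$-links
of \cite{dPHR}, the minimal $V$-braids of Lorenz links \cite{dP}, and
the minimal $W$-braids of horseshoe links \cite{dPL}. It also uses the
Franks--Williams theorem on braid index, Stallings' fibration theorem,
and a crossing-number obstruction from \cite{dPL}.

The purpose of this paper is to prove Theorem~\ref{thm:comparison}
without any of these results, working only with the braids drawn on
the templates. This is made possible by a different counterexample.

\begin{theorem}
\label{thm:four-orbits}
Let $K$ be the horseshoe link whose four components have words $y$,
$xy$, $xyy$ and $xyyy$. Then $K$ is not a Lorenz link.
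\end{theorem}

Linking numbers alone almost determine the words that a Lorenz
presentation of $K$ would have. The contradiction needs just one more
fact, namely that the fourth component is knotted. The example of
\cite{dPH} has three components and braid index six. Ours has four
components and braid index five, and so it also extends the range
$m\geq6$ of \cite[Theorem~1.4]{dPH} to $m\geq5$.

Several ingredients have earlier sources. Straightening a curl is the
belt trick, a standard move on templates \cite{BW,Sullivan,GHS}. Our
proof of $L(0,4)\preceq L(0,1)$ is a positive counterpart of
Sullivan's observation that the knots of $L(0,-4)$ lie in $L(0,-1)$
\cite{Sullivan}. The lexicographic ordering of Lorenz orbits comes
from \cite{BW}, and Lemma~\ref{lem:order} is one half of a known
formula for their linking numbers \cite{Simon,Rickards}. Linking
numbers of short horseshoe orbits have long been tabulated \cite{GL}.
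From \cite{dPH} we take the idea of using components with linking
number one, both to constrain a Lorenz presentation and to exclude the
templates with $a\geq3$. Everything needed for
Theorem~\ref{thm:comparison} is proved below.

Section~\ref{sec:background} fixes notation and records a lower bound
for linking numbers. Section~\ref{sec:containment} decides when
$L(0,a)\preceq L(0,1)$. Section~\ref{sec:not-Lorenz} proves
Theorem~\ref{thm:four-orbits}, and Section~\ref{sec:comparison}
completes the comparison.

\section{Background and notation}
\label{sec:background}

In this section, we translate the templates into braids and make a
first count of crossings.

\subsection{The braids carried by \texorpdfstring{$L(0,a)$}{L(0,a)}}

Braids run downwards. As in \cite{BW}, the strand moving to the right
is the overstrand of a positive crossing. We write $\alpha\otimes\beta$
for two braids placed side by side, $1_p$ for the trivial braid on $p$
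strands, and $\Delta_q$ for the positive half twist on $q$ strands.

For $p,q\geq0$, a \emph{$(p,q)$-shuffle} is a positive braid on $p+q$
strands in which, at every crossing, one of the first $p$ strands
passes over one of the last $q$. Two strands of a shuffle cross at
most once, and the shuffle is determined by the final positions of its
first $p$ strands. For $a\geq0$, a \emph{braid of type $a$} is a braid
\[
(1_p\otimes\Delta_q^a)\,S,
\qquad S\text{ a $(p,q)$-shuffle}.
\]
Its first $p$ strands are \emph{$x$-strands} and its last $q$ strands
are \emph{$y$-strands}.

Cut a link carried by $L(0,a)$ along the branch line. Some number $p$
of its arcs follow the untwisted strip, and the other $q$ receive $a$
half twists. The two families then interleave on the branch line, with
the first in front. Any interleaving can occur, because each strip
covers the whole branch line. The definition of the spectrum therefore
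reads
\[
\mathscr L(L(0,a))=\{\text{closures of braids of type }a\}.
\]

\subsection{Words and linking numbers}

Reading the letters of the strands along a component $A$ gives its
cyclic \emph{word}. Let $|A|_x$ and $|A|_y$ be the numbers of each
letter. Let $t(A)$ be the number of cyclic occurrences of $xy$, which
is also the number of cyclic occurrences of $yx$.

All our braids are positive. Hence, for distinct components $A$ and
$B$, the linking number $\lk(A,B)$ is half the number of crossings
between them. It is also the number of crossings at which $A$ passes
over $B$. Being nonnegative, it is preserved by any isotopy between two
closed positive braids, even one that ignores orientations.

\begin{lemma}
\label{lem:count}
Let $A$ and $B$ be distinct components of a closed braid of type $a$.
If $\lk(A,B)\neq0$, then $|A|_y\geq1$ and $|B|_y\geq1$. Moreover,
\begin{equation}
\label{eq:lower}
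2\lk(A,B)\geq a\,|A|_y|B|_y+2\,t(A)t(B),
\end{equation}
with equality if neither component has an $x$-strand.
\end{lemma}

\begin{proof}
An $x$-strand never passes under another strand, which proves the
first claim. The half twists contain exactly $a|A|_y|B|_y$ crossings
between $A$ and $B$, and every crossing of the shuffle involves an
$x$-strand. Finally, an $x$-strand followed by a $y$ ends to the right
of a $y$-strand followed by an $x$, so these two strands cross in the
shuffle. This gives $t(A)t(B)$ crossings of $A$ over $B$, and as many
of $B$ over $A$.
\end{proof}

\section{Containment in the horseshoe spectrum}
\label{sec:containment}

In this section, we obtain all the containments from a single isotopy,
and then show that $a=0$ and $a=2$ are exceptions. Let $X_q$ be the
$(q,q)$-shuffle in which each of the first $q$ strands passes over
each of the last $q$.

\begin{lemma}
\label{lem:curl}
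Let $S$ be a braid on $p+q$ strands and let $i,j\geq0$. The braids
\[
\beta_{i,j}=(1_p\otimes\Delta_q^i\otimes\Delta_q^j)
(1_p\otimes X_q)(S\otimes1_q)
\qquad\text{and}\qquad
(1_p\otimes\Delta_q^{i+j+2})\,S
\]
have isotopic closures.
\end{lemma}

\begin{proof}
Close $\beta_{i,j}$ on the right, and regard the middle $q$ strands at
the top as lying on a ribbon. This ribbon makes $i$ half twists, moves
to the last $q$ positions in $X_q$, and returns to the top along the
innermost closing arcs. It then makes $j$ half twists, passes under
itself in $X_q$, and enters $S$. It thus forms a positive curl which
encloses no other strand. Slide the $j$ half twists out of the curl
and pull the curl straight. This replaces the curl by a full twist
$\Delta_q^2$ and leaves the closure of the second braid.
\end{proof}

\begin{proposition}
\label{prop:containment}
We have $L(0,a+2)\preceq L(0,a)$ for all $a\geq0$, and
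$L(0,4)\preceq L(0,1)$.
\end{proposition}

\begin{proof}
Let $S$ be a $(p,q)$-shuffle. Then $(1_p\otimes X_q)(S\otimes1_q)$ is
a $(p+q,q)$-shuffle, so $\beta_{0,a}$ has type $a$. By
Lemma~\ref{lem:curl}, it has the same closure as
$(1_p\otimes\Delta_q^{a+2})S$.

Next, $(\Delta_q\otimes\Delta_q)X_q=\Delta_{2q}$ and $S\otimes1_q$ is
a $(p,2q)$-shuffle, so $\beta_{1,1}$ has type $1$. By
Lemma~\ref{lem:curl}, it has the same closure as
$(1_p\otimes\Delta_q^4)S$.
\end{proof}

\begin{remark}
Every $T$-link $T((r_1,s_1),\ldots,(r_k,s_k))$ with $s_k\geq2r_k$ is
carried by $L(0,4)$; see \cite{dPHR} and \cite[Section~2.3]{dPH}.
Proposition~\ref{prop:containment} therefore also recovers
\cite[Theorem~1.2]{dPH}, which says that these are horseshoe links.
\end{remark}

The next obstruction is a case of \cite[Theorem~1.3]{dPL}, but it has
a direct proof.

\begin{proposition}
\label{prop:torus}
The torus link $T(4,4)$ is carried by $L(0,2)$ and not by $L(0,1)$.
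\end{proposition}

\begin{proof}
The link is the closure of $\Delta_4^2$, which has type $2$. Any two
of its four components have linking number $1$.

Suppose that it is the closure of a braid of type $1$. By
Lemma~\ref{lem:count}, every component has a $y$-strand. If two
components also had $x$-strands, then \eqref{eq:lower} would give
$2\geq1+2$. So three components $A,B,C$ have no $x$-strands, and
equality in \eqref{eq:lower} gives
\[
|A|_y|B|_y=|A|_y|C|_y=|B|_y|C|_y=2.
\]
This forces $|A|_y^2=2$, which is impossible.
\end{proof}

\section{A horseshoe link which is not Lorenz}
\label{sec:not-Lorenz}

In this section, we compute the linking numbers of $K$ and show that
no choice of Lorenz words can realise its link type.

\subsection{The four orbits}

Take the braid of type $1$ with $p=3$ and $q=7$ whose $x$-strands end
in positions $4$, $7$ and $8$. Its permutation $\pi$ is
\[
\begin{array}{c|ccc|ccccccc}
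i&1&2&3&4&5&6&7&8&9&10\\ \hline
\pi(i)&4&7&8&10&9&6&5&3&2&1
\end{array}
\]
and its cycles are
\[
K_1=(6),\qquad K_2=(3\ 8),\qquad K_3=(1\ 4\ 10),\qquad
K_4=(2\ 7\ 5\ 9).
\]
Their words are $y$, $xy$, $xyy$ and $xyyy$. The closure of this braid
is the link $K$.

\begin{lemma}
\label{lem:data}
The component $K_4$ is a trefoil, and
\[
\begin{array}{lll}
\lk(K_1,K_2)=1,&\lk(K_1,K_3)=1,&\lk(K_1,K_4)=2,\\[1mm]
\lk(K_2,K_3)=2,&\lk(K_2,K_4)=3,&\lk(K_3,K_4)=4.
\end{array}
\]
\end{lemma}

\begin{proof}
Two strands of a braid of type $1$ cross at most once, so strand $i$
passes over strand $j$ exactly when $i<j$ and $\pi(i)>\pi(j)$. The
pairs $(i,j)$ with a strand of $K_r$ over a strand of $K_s$, for
$r<s$, are
\[
\begin{array}{c|c|c|c}
&K_2&K_3&K_4\\ \hline
K_1&(6,8)&(6,10)&(6,7),\ (6,9)\\
K_2&&(3,10),\ (8,10)&(3,7),\ (3,9),\ (8,9)\\
K_3&&&(1,9),\ (4,5),\ (4,7),\ (4,9).
\end{array}
\]
This gives the linking numbers. The strands $2,5,7,9$ of $K_4$ end in
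positions $7,9,5,2$, so they form the braid $(1_2\otimes\Delta_2)X_2$.
By Lemma~\ref{lem:curl} with $p=0$, $q=2$ and $(i,j)=(0,1)$, its
closure is that of $\Delta_2^3$, a trefoil.
\end{proof}

\subsection{The obstruction}

In a closed braid of type $0$, every crossing has an $x$-strand over a
$y$-strand, and two strands cross at most once. Hence distinct
components satisfy
\begin{equation}
\label{eq:Lorenz}
t(A)t(B)\leq\lk(A,B)\leq|A|_x|B|_y,
\end{equation}
where the first inequality is \eqref{eq:lower}. The \emph{future} of a
strand is the infinite sequence of letters read after it along its
component. We order futures lexicographically, with $x<y$.

\begin{lemma}
\label{lem:order}
In a closed braid of type $0$, an $x$-strand passes over every
$y$-strand whose future is smaller than its own.
\end{lemma}

\begin{proof}
Follow the link forwards from the lower ends of the two strands. While
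the futures agree, the two paths use the same strip and keep their
left-to-right order. At the first disagreement, the path with the
larger future takes the $y$-strip, so it is the one on the right. Thus
the $x$-strand ends to the right of the $y$-strand, having started to
its left.
\end{proof}

\begin{named}{Theorem~\ref{thm:four-orbits}}
The horseshoe link $K$ is not a Lorenz link.
\end{named}

\begin{proof}
Suppose that $K$ is the closure of a braid of type $0$. From now on,
all strands and words refer to that braid. Since the linking numbers
in Lemma~\ref{lem:data} are positive, \eqref{eq:Lorenz} shows that each
word contains both letters. Applied to the pairs containing $K_1$, it
then gives
\[
t(K_1)=t(K_2)=t(K_3)=1,\qquad t(K_4)\leq2.
\]
A component with word $x^ry^s$ can be traversed so that all its
overcrossings precede all its undercrossings, so it is unknotted. As
$K_4$ is a trefoil, $t(K_4)=2$.

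\medskip
\noindent\emph{Step 1: each of $K_2$ and $K_3$ has only one $x$ or
only one $y$.}
Otherwise one of them, say $A$, has word $x^ry^s$ with $r,s\geq2$. It
then has two $x$-strands whose futures begin with $xyy$ and $yy$. We
apply Lemma~\ref{lem:order}. If $|K_1|_y=1$, the $y$-strand of $K_1$
has future beginning with $xx$ or $xyx$, and both $x$-strands pass
over it. If $|K_1|_y\geq2$, then $K_1$ has $y$-strands with futures
beginning with $x$ and $yx$, and the second $x$-strand passes over
both. In either case $\lk(A,K_1)\geq2$, contrary to
Lemma~\ref{lem:data}.

\medskip
\noindent\emph{Step 2: the words of $K_2$ and $K_4$.}
Rotating a braid of type $0$ through half a turn about the vertical
gives a braid of type $0$ with the letters exchanged. So we may assume
that $|K_3|_y=1$. The upper bound in \eqref{eq:Lorenz} now gives
\[
|K_2|_x\geq\lk(K_2,K_3)=2,\qquad |K_4|_x\geq\lk(K_4,K_3)=4.
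\]
By Step~1, the word of $K_2$ is $x^ky$ with $k\geq2$. The word of
$K_4$ is $x^ry^sx^uy^v$ with positive exponents, where $r+u\geq4$ and
we may take $r\geq u$.

\medskip
\noindent\emph{Step 3: $K_4$ passes over $K_2$ at least four times.}
The future of the $y$-strand of $K_2$ begins with $xxx$ or $xxyxx$. By
Lemma~\ref{lem:order}, this strand passes under every $x$-strand whose
future begins with
\[
y,\qquad xy,\qquad xxyy\qquad\text{or}\qquad xxyxy.
\]
If $u\geq2$, this applies to the last two letters of $x^r$ and the
last two of $x^u$. If $u=1$, then $r\geq3$, and it applies to the
single letter of $x^u$ and the last three letters of $x^r$. Indeed,
the first of those three has future beginning with $xxy^sxy$.

Thus $\lk(K_4,K_2)\geq4$, whereas Lemma~\ref{lem:data} gives
$\lk(K_4,K_2)=3$.
\end{proof}

\section{The complete comparison}
\label{sec:comparison}

In this section, we assemble the classification. We then add a
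statement about braid index, which its proof does not use.

\begin{named}{Theorem~\ref{thm:comparison}}
We have $L(0,a)\prec L(0,1)$ for $a\geq3$, while $L(0,0)$ and $L(0,2)$
are both incomparable with $L(0,1)$.
\end{named}

\begin{proof}
Let $a\geq3$. By Proposition~\ref{prop:containment}, lowering $a$ in
steps of two until it reaches $1$ or $4$ gives $L(0,a)\preceq L(0,1)$.
By Lemma~\ref{lem:count}, two components on $L(0,a)$ with nonzero
linking number satisfy $2\lk\geq a\geq3$. Since $\lk(K_1,K_2)=1$, the
horseshoe link $K$ is not carried by $L(0,a)$. The containment is
therefore proper.

Now let $a\in\{0,2\}$. Proposition~\ref{prop:containment} gives
$L(0,2)\preceq L(0,a)\preceq L(0,0)$. By Proposition~\ref{prop:torus},
$T(4,4)$ is carried by $L(0,a)$ and not by $L(0,1)$. By
Theorem~\ref{thm:four-orbits}, $K$ is carried by $L(0,1)$ and not by
$L(0,a)$.
\end{proof}

\begin{corollary}
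For each $m\geq5$, some horseshoe link of braid index $m$ is carried
by no $L(0,a)$ with $a\geq0$ and $a\neq1$.
\end{corollary}

\begin{proof}
The component $K_3$ runs twice through the twisted strip, so its
neighbourhood in the template is an annulus. Replace it by $m-4$
parallel copies. The resulting horseshoe link contains $K$, and
sublinks of carried links are carried. Hence it is excluded from the
stated templates, as $K$ is. It has $m-1$ components, one of them
knotted, so its braid index is at least $m$.

For the upper bound, we first reduce $K$ to five strands. Write
$[i,j]=\sigma_i\sigma_{i+1}\cdots\sigma_j$, so that
$[i,j]\sigma_k=\sigma_{k+1}[i,j]$ for $i\leq k<j$. An outermost
generator that occurs only once can be deleted by a Markov move. The
braid defining $K$ is $(1_3\otimes\Delta_7)[3,7][2,6][1,3]$. Deleting
$\sigma_1$, $\sigma_2$ and $\sigma_3$ in turn changes its shuffle
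factor as follows:
\begin{align*}
[3,7][2,6][1,3]
&\longrightarrow[3,7][2,6][2,3]=[3,7][3,4][2,6]\\
&\longrightarrow[3,7][3,4][3,6]=[4,5][4,7][3,7]\\
&\longrightarrow[4,5][4,7][4,7].
\end{align*}
After renumbering, we have $\Delta_7\gamma$ with $\gamma$ supported on
the first five strands. In
$\Delta_7=\Delta_5(\sigma_5\cdots\sigma_1)(\sigma_6\cdots\sigma_1)$,
delete $\sigma_6$. The relation
$(\sigma_5\cdots\sigma_1)\sigma_5=\sigma_4(\sigma_5\cdots\sigma_1)$
then leaves a single $\sigma_5$, which we also delete.

In the resulting five-strand braid, $K_4$ needs at least two strands,
so $K_3$ has exactly one. Replace that strand by $m-4$ parallel
strands, with full twists inserted to match the framing of the
annulus. This presents our link on $m$ strands.
\end{proof}

\end{document}
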